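\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Local connectivity and isolated flats]{A direct proof of the local connectivity theorem for groups with isolated flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hruska and Ruane determined which one-ended $\CAT(0)$ groups with isolated flats have locally connected visual boundary. The obstruction is a splitting over an infinite index subgroup of a flat stabilizer. We give a short proof of both directions of their theorem. The proof examines one flat at a time, and it needs no convex splitting theorem, no analysis of vertex groups, and no description of the boundary as an inverse limit.
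\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

The splittings of a group are often reflected in the topology of its boundary. For instance, a nonelementary hyperbolic group has connected boundary exactly when it does not split over a finite subgroup, and in that case the boundary is also locally connected \cite{BM91,Bow99a,Swa96}. For $\CAT(0)$ groups, local connectivity is a further restriction: Mihalik--Ruane found splittings that force a connected boundary to be non--locally connected \cite{MR99,MR01}.

Hruska--Ruane proved that for groups with isolated flats, splittings account for every failure of local connectivity \cite[Thm.~1.1]{HR}. The visual boundary of such a group $G$ does not depend on the choice of $\CAT(0)$ space \cite{HK05}, so we may denote it by $\partial G$. A virtually abelian group has \emph{higher rank} if its $\Q$--rank is at least two. We say that $G$ \emph{splits} over $B$ if it is an HNN extension or a nontrivial amalgam over $B$. The purpose of this article is to give a short proof of their theorem.

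\begin{thm}[Hruska--Ruane]
\label{thm:Main}
Let $G$ be a one-ended $\CAT(0)$ group with isolated flats. Then $\partial G$ fails to be locally connected if and only if $G$ is not virtually abelian and has virtually abelian subgroups $B<A$ such that
\begin{enumerate}
\item $G$ splits over $B$,
\item $A$ has higher rank, and
\item $B$ has smaller $\Q$--rank than $A$.
\end{enumerate}
\end{thm}

The words ``not virtually abelian'' are absent from the arXiv statement in \cite{HR}, but the ``if'' direction is false without them (Example~\ref{exmp:Torus}). They do not weaken the ``only if'' direction, which is the part that was new in \cite{HR}.

Our proof passes through a third condition, which simply counts components.

\begin{thm}[Counting components]
\label{thm:Count}
Let $G$ act geometrically on a $\CAT(0)$ space $X$ that has isolated flats with respect to $\F$. If $G$ is one-ended and not virtually abelian, the following are equivalent.
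\begin{enumerate}
\item[(a)] $\partial X$ is locally connected.
\item[(b)] For each $F\in\F$, the group $G$ does not split over any infinite index subgroup of $\Stab(F)$.
\item[(c)] For each $F\in\F$, the space $\partial X-\partial F$ has finitely many components.
\end{enumerate}
\end{thm}

\subsection{Methods of proof}

The only earlier proof that we know of is the one in \cite{HR}. It cuts $G$ along Bowditch's maximal peripheral splitting, proves a convex splitting theorem to show that the vertex groups are $\CAT(0)$, and shows that their boundaries are locally connected. It then identifies $\partial G$ with an inverse limit built from these boundaries and applies a theorem of Capel. Ben-Zvi's later proof that $\partial G$ is path connected also relies on the peripheral splitting and the convex splitting theorem \cite{BZ}.

The observation behind our proof is that there is no need to cut $G$. If (c) holds, a lattice of translations of $F$ preserves each component of $\partial X-\partial F$ and acts cocompactly on it. A point near $\xi\in\partial F$ can then be joined to $\xi$ by a small chain of translates of a single continuum, obtained by following a ray in $F$. This gives (c)$\Rightarrow$(a). If (c) fails, the translates of one component determine a tree, and this gives (b)$\Rightarrow$(c). Finally, the limit set of an edge group separates $\partial X$, and the lattice shows that a proper subsphere of $\partial F$ cannot separate a locally connected boundary. This gives (a)$\Rightarrow$(b).

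Like \cite{HR}, we take as given the work of Hruska--Kleiner on isolated flats, Tran's map to the Bowditch boundary, and the local connectivity of the Bowditch boundary. Some input of the last kind is to be expected, since for hyperbolic $G$ it is the statement of Theorem~\ref{thm:Main}. Our other tools are general facts about trees, convergence groups, and $\CAT(0)$ spaces. No result of \cite{HR} or \cite{MR99,MR01} is assumed.

Several ideas are borrowed. The comparison of $F$ with $\partial X-\partial F$ is due to Haulmark \cite{Hau18}. Pulling connected sets back from the Bowditch boundary, and in particular a connected fundamental domain, comes from \cite[\S\S 8--9]{HR}, where the fundamental domain is used for groups with no splitting over a subgroup of a flat stabilizer. That parabolic cut points give splittings is a theorem of Bowditch \cite[\S 9]{Bow01} (see also \cite{DH24}), and we include a direct proof of the case we need. The argument for (a)$\Rightarrow$(b) is a version of the mechanism of Mihalik--Ruane. We do not reprove the convex splitting theorem or the tree of spaces theorem of \cite{HR}, which give information beyond Theorem~\ref{thm:Main}.

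\subsection{Organization of the paper}

Section~\ref{sec:Examples} gives examples. Section~\ref{sec:Background} collects background and two lemmas about flat stabilizers. The implications (b)$\Rightarrow$(c), (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) are proved in Sections \ref{sec:Splittings}, \ref{sec:LC}, and~\ref{sec:NonLC} respectively, and are combined in Section~\ref{sec:Conclusion}.

\section{Examples}
\label{sec:Examples}

The first example explains the exception in Theorem~\ref{thm:Main}. The second, taken from \cite[\S 2]{HR}, illustrates condition (c). Neither is used in the proofs.

\begin{exmp}[The virtually abelian case]
\label{exmp:Torus}
The group $\Z^2$ is an HNN extension of $\Z$ over $\Z$. Thus $A=\Z^2$ and $B=\Z$ satisfy (1)--(3), although the boundary is a circle.
\end{exmp}

\begin{exmp}[Finitely and infinitely many components]
For the double of the figure eight knot exterior, $\partial X$ is a $2$--sphere and each $\partial F$ is a simple closed curve with two complementary components. In contrast, glue a flat torus to a closed hyperbolic surface along simple closed geodesics of equal length. In the universal cover, hyperbolic planes are attached to each flat $F$ along infinitely many parallel lines. Here $\partial X-\partial F$ has infinitely many components, and $\partial X$ is not locally connected.
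\end{exmp}

\section{Isolated flats and the Bowditch boundary}
\label{sec:Background}

In this section we state the results that we quote about boundaries and derive two lemmas. See \cite{BH99} for the basic theory of $\CAT(0)$ spaces.

Throughout, $G$ is a one-ended group acting geometrically on a proper $\CAT(0)$ space $X$ that has \emph{isolated flats} with respect to $\F$. This means that $\F$ is a $G$--invariant family of flats of dimension at least two, that every such flat of $X$ lies uniformly close to a member of $\F$, and that for each $r$ the $r$--neighborhoods of distinct members of $\F$ have intersections of uniformly bounded diameter. Let $\PP$ be the family of stabilizers of members of $\F$.

\begin{thm}[\cite{HK05,HK09}]
\label{thm:HK}
The members of $\PP$ are the maximal virtually abelian subgroups of higher rank, each acts cocompactly on its flat, and $G$ is hyperbolic relative to $\PP$. For each $F\in\F$, the sphere $\partial F$ is a component of the Tits boundary of $X$.
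\end{thm}

Let $M$ be the Bowditch boundary of $(G,\PP)$. It is a compact metrizable space on which $G$ acts as a geometrically finite convergence group \cite{Bow12}. We use the following standard properties of such actions \cite{Tuk94,Tuk98,Bow99b}.
\begin{enumerate}
\item[(C1)] Every sequence of distinct elements of $G$ has a subsequence $(g_i)$ for which there are $x,y\in M$ with $g_i\to y$ pointwise on $M-\{x\}$.
\item[(C2)] Each $P\in\PP$ is the stabilizer of a point $p$, called \emph{parabolic}, and acts cocompactly on $M-\{p\}$.
\item[(C3)] A parabolic point $p$ is not conical. That is, there is no sequence $(g_i)$ with $g_ip\to w$ and $g_i\to y$ pointwise on $M-\{p\}$, where $y\ne w$.
\item[(C4)] If $M$ has at least three points, every orbit is dense.
\end{enumerate}

Since $G$ is one-ended and the members of $\PP$ are finitely presented, one-ended, and without infinite torsion subgroups, the following theorem applies.

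\begin{thm}[{\cite[Prop.~10.1]{Bow12}, \cite[Thm.~1.5]{Bow01}}]
\label{thm:Bowditch}
The space $M$ is connected and locally connected.
\end{thm}

\begin{thm}[\cite{Tra13}]
\label{thm:Tran}
There is a continuous equivariant surjection $\phi\colon\partial X\to M$ such that the fiber over the parabolic point of $\Stab(F)$ is $\partial F$ for each $F\in\F$, and every other fiber is a single point.
\end{thm}

The map $\phi$ is closed and has connected fibers. Hence \emph{the preimage of a connected set $V\subseteq M$ is connected}: a partition of $\phi^{-1}(V)$ into two relatively closed sets cannot divide a fiber, so it descends to such a partition of $V$.

The next result is the case $\theta=\pi$ of the $\pi$--convergence lemma of Papasoglu--Swenson, which holds for every proper action on a proper $\CAT(0)$ space.

\begin{thm}[{\cite[Lem.~19]{PS09}}]
\label{thm:Pi}
Suppose $g_ix\to\xi\in\partial X$ and $g_i^{-1}x\to\eta\in\partial X$, where $x\in X$ and $g_i\in G$. Let $K\subset\partial X$ be a compact set missing the closed Tits ball of radius $\pi$ about $\eta$. Then $g_iK\to\xi$, in the sense that each neighborhood of $\xi$ contains $g_iK$ for all large $i$.
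\end{thm}

Whenever a flat $F\in\F$ is under discussion, we write $P$ for its stabilizer, $p$ for the parabolic point of $P$, and
\[
   \Omega=\partial X-\partial F=\phi^{-1}\bigl(M-\{p\}\bigr).
\]
The components of $\Omega$ are thus the preimages of the components of $M-\{p\}$. By Bieberbach's theorem, $P$ has a free abelian subgroup $L$ of finite index that acts on $F$ by translations. Choosing an origin $o$, we identify $F$ with $\R^n$ and $L$ with the lattice $Lo$. Note that $L$ fixes $\partial F$ pointwise, and that each point of $\partial F$ is a limit of points of $L$.

\begin{lem}[Attraction]
\label{lem:Attract}
If $a_i\in L$ and $a_i\to\xi\in\partial F$, then $a_iK\to\xi$ for each compact set $K\subset\Omega$.
\end{lem}

\begin{proof}
The points $a_i^{-1}o$ converge to the antipode of $\xi$ in $\partial F$. By Theorem~\ref{thm:HK}, every Tits ball about this point lies in $\partial F$ and hence misses $K$. Now apply Theorem~\ref{thm:Pi}.
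\end{proof}

\begin{lem}[Components]
\label{lem:Components}
The components of $M-\{p\}$ are open and lie in finitely many $P$--orbits. Each component $U$ has frontier $\{p\}$, its complement $U^c=M-U$ is connected, and its stabilizer in $G$ is a subgroup of $P$ acting cocompactly on $U$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:Bowditch}, each component $U$ is open but not closed in $M$. Since it is closed in $M-\{p\}$, its frontier is $\{p\}$, and so $\Stab(U)\le P$. The set $U^c$ is the union of $\{p\}$ and the closures of the other components, so it is connected.

Choose a compact set $C$ with $PC=M-\{p\}$. It meets only finitely many components $U_1,\dots,U_m$, and each $C\cap U_k$ is compact. Every component is a $P$--translate of some $U_k$. For each $U_k$ in the orbit of $U$, choose $g_k\in P$ with $g_kU_k=U$. The $\Stab(U)$--translates of the compact set $\bigcup_k g_k(C\cap U_k)$ then cover $U$.
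\end{proof}

\section{Splittings from parabolic cut points}
\label{sec:Splittings}

The goal of this section is to produce a splitting when condition (c) fails. We use Dunwoody's construction of a tree from a nested family of sets.

\begin{thm}[{\cite[Thm.~2.1]{Dun79}}]
\label{thm:Dunwoody}
Let $\HH$ be a $G$--invariant family of nonempty proper subsets of a $G$--set, closed under complementation. Assume that for all $Y,Y'\in\HH$,
\begin{enumerate}
\item one of $Y,Y^c$ is contained in one of $Y',(Y')^c$, and
\item only finitely many $Y''\in\HH$ satisfy $Y\subseteq Y''\subseteq Y'$.
\end{enumerate}
Then $\HH$ is the set of oriented edges of a $G$--tree, in which complementation reverses edges, and $Y\supseteq Y'$ if and only if some reduced edge path begins with $Y$ and ends with $Y'$.
\end{thm}

\begin{prop}
\label{prop:Split}
If $\Omega$ has infinitely many components, then $G$ splits over an infinite index subgroup of $P$.
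\end{prop}

\begin{proof}
By Lemma~\ref{lem:Components}, some component $U$ of $M-\{p\}$ has infinite $P$--orbit, so $H=\Stab(U)$ has infinite index in $P$. Let $\HH$ consist of all translates of $U$ and $U^c$. Each $Y\in\HH$ is connected, has nonempty interior, and has a single frontier point. A connected set that misses this point lies in $Y$ or in $Y^c$.

We first check (1). Let $q$ and $q'$ be the frontier points of $Y$ and $Y'$. If $q\ne q'$, then one of the connected sets $Y,Y^c$ misses $q'$ and so lies in $Y'$ or $(Y')^c$. If $q=q'$, then (1) holds because two components of $M-\{q\}$ are equal or disjoint.

Suppose (2) fails. After taking complements if necessary, we have distinct sets $g_iU$ with $Y\subseteq g_iU\subseteq Y'$. By (C4), the set $Y$ contains a parabolic point $q$. Since $H$ acts cocompactly on $U$, we may multiply each $g_i$ on the right by an element of $H$ and pass to a subsequence so that $g_i^{-1}q\to w\in U$. By (C1) we may also assume that $g_i^{-1}\to y$ on the complement of a point $x$. The set $(Y')^c$ has more than one point, and each $g_i^{-1}$ maps it into the closed set $U^c$. Hence $y\in U^c$, so $y\ne w$. This forces $x=q$, contradicting (C3).

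Theorem~\ref{thm:Dunwoody} now gives a $G$--tree $T$ with one orbit of edges and with $H$ as an edge stabilizer. There are no inversions, since $U$ is open and $U^c$ is not. It remains to see that $G$ fixes no vertex. Given $Y\in\HH$, use (C4) to find a point $gp$ in the interior of $Y$. The connected set $Y^c$ misses $gp$, so one of $gU,gU^c$ is contained in $Y$, and properly so because its frontier is $\{gp\}$. Thus every oriented edge of $T$ can be continued, and $T$ has no leaves. But an edge-transitive tree with a fixed vertex is a star, which has leaves.
\end{proof}

\section{Local connectivity of the visual boundary}
\label{sec:LC}

In this section we show that (c) implies (a). A space is locally connected provided that each point has arbitrarily small connected neighborhoods, not necessarily open. We begin with the points at which $\phi$ is injective.

\begin{prop}
\label{prop:RankOne}
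If $\xi\in\partial X$ lies in $\partial F$ for no $F\in\F$, then $\xi$ has arbitrarily small connected neighborhoods.
\end{prop}

\begin{proof}
Let $N$ be an open neighborhood of $\xi$. The compact set $\phi(\partial X-N)$ misses $\phi(\xi)$, so by Theorem~\ref{thm:Bowditch} it misses a connected neighborhood $V$ of $\phi(\xi)$. Then $\phi^{-1}(V)$ is a connected neighborhood of $\xi$ inside $N$.
\end{proof}

The next proposition is the main step. It takes the place of the reduction to vertex groups in \cite{HR}.

\begin{prop}
\label{prop:Flat}
If $\Omega$ has finitely many components, then each $\xi\in\partial F$ has arbitrarily small connected neighborhoods in $\partial X$.
\end{prop}

\begin{proof}
Replace $L$ by a finite index subgroup that preserves every component of $M-\{p\}$. Choose $R$ so that each point of $F$ is within distance $R$ of $L$.

Let $N$ be a neighborhood of $\xi$, and let $N_0$ be the component of $N$ containing $\xi$. We show that $N_0$ is a neighborhood of $\xi$. If not, there are points $z_i\notin N_0$ converging to $\xi$. The sphere $\partial F$ is locally connected, so only finitely many $z_i$ lie in it. Passing to a subsequence, we may assume that all $\phi(z_i)$ lie in one component $U$ of $M-\{p\}$.

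By Lemma~\ref{lem:Components}, there is a compact set $C\subset U$ with $LC=U$. By adding finitely many points of $U$, we arrange that $C$ meets $tC$ for each $t\in L$ with $|t|\le 2R+1$. We may also enlarge $C$ to be connected. Indeed, every point of $U$ has a compact connected neighborhood in $U$; finitely many of these cover $C$, and since $U$ is connected they can be joined by finite chains of others. Then $K=\phi^{-1}(C)$ is a compact connected subset of $\Omega$, and
\begin{equation}
\label{eq:Meet}
   aK\cap bK\ne\emptyset \quad\text{whenever $a,b\in L$ and $|a-b|\le 2R+1$.}
\end{equation}

Choose $a_i\in L$ with $z_i\in a_iK$. No translate of $K$ contains infinitely many $z_i$, since it is closed and misses $\xi$. After passing to a subsequence, the $a_i$ therefore converge to a point of $\partial F$, and by Lemma~\ref{lem:Attract} this point is $\xi$.

Let $u\in F=\R^n$ be the unit vector pointing to $\xi$. By Lemma~\ref{lem:Attract} again, there is a truncated cone
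\[
   O=\{\,x\in F : |x|>r,\ \angle(x,u)<\epsilon\,\}, \qquad 0<\epsilon<\pi/2,
\]
such that $aK\subseteq N$ for all $a\in L\cap O$. Fix $i$ so large that the closed $R$--ball about $a_i$ lies in $O$. Put $b_0=a_i$, and for $j\ge1$ choose $b_j\in L$ within distance $R$ of $a_i+ju$. Since $O+u\subseteq O$, every $b_j$ lies in $O$. By \eqref{eq:Meet}, the chain
\[
   b_0K\cup b_1K\cup b_2K\cup\cdots
\]
is a connected subset of $N$ containing $z_i$. Since $b_j\to\xi$, Lemma~\ref{lem:Attract} puts $\xi$ in its closure. Thus $z_i\in N_0$, a contradiction.
\end{proof}

\section{Splittings that obstruct local connectivity}
\label{sec:NonLC}

In this section we show that (a) implies (b). Suppose $G$ splits over an infinite index subgroup $B$ of $P=\Stab(F)$. Let $E$ be the linear span of $B\cap L$ in $F=\R^n$. It is a proper subspace of $F$, at finite Hausdorff distance from the orbit $Bo$.

\begin{lem}
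\label{lem:Separate}
The space $\partial X-\partial E$ is disconnected.
\end{lem}

\begin{proof}
Let $T$ be the Bass--Serre tree, $e$ an edge with stabilizer $B$, and $v$ a vertex. Let $T_+$ and $T_-$ be the two sides of $e$. Choose a closed ball $D$ about $o$ whose translates cover $X$, and let $X_\pm$ be the union of the balls $gD$ with $gv\in T_\pm$. These two sets are closed and cover $X$.

Each point of $X_+\cap X_-$ lies in a set $gD\cap gsD$ such that $e$ separates $gv$ from $gsv$. By properness there are only finitely many possibilities for $s$, and hence for the edge $g^{-1}e\subseteq[v,sv]$. So $g$ lies in one of finitely many cosets $Bg_k$. It follows that $X_+\cap X_-$ lies in a closed metric neighborhood $E'$ of $E$, and that $X-E'$ is the disjoint union of the open sets $W_\pm=X_\pm-E'$.

Let $c$ be a ray from $o$. The function $d\bigl(c(t),E\bigr)$ is convex and vanishes at $t=0$. It is identically zero if $c(\infty)\in\partial E$, and otherwise it is nondecreasing and unbounded. Thus a ray of the second kind meets exactly one of $W_+$ and $W_-$. So $\partial X-\partial E$ is the disjoint union of the open sets
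\[
   Z_\pm=\{\,c(\infty) : c(0)=o \text{ and $c$ meets $W_\pm$}\,\}.
\]

To see that both are nonempty, choose $h\in G$ that translates along a line in $T$ through $e$, in the direction of $T_+$. Then $h^ko\in X_+$ for large $k$. Also $d(h^ko,E)\to\infty$, since otherwise infinitely many $h^k$ would lie in a single coset $Bg$, whereas the set $Bgv$ is bounded in $T$. As $h$ has infinite order, it has an axis in $X$, so the points $h^ko$ with $k\ge0$ lie within some distance $m$ of a ray $c$ from $o$. For large $k$, the closed $m$--ball about $h^ko$ misses $E'$ and therefore lies in $W_+$. Hence $c(\infty)\in Z_+$. The same argument applied to $h^{-1}$ shows that $Z_-\ne\emptyset$.
\end{proof}

\begin{prop}
\label{prop:NonLC}
If $G$ splits over an infinite index subgroup of $P$ and $G$ is not virtually abelian, then $\partial X$ is not locally connected.
\end{prop}

\begin{proof}
Since $G\ne P$, the group $G$ does not fix $p$, so $\Omega\ne\emptyset$. Suppose $\partial X$ is locally connected. Then the components of $\partial X-\partial E$ are open.

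Let $\xi$ be any point of the nonempty set $\partial F-\partial E$, and let $W$ be the component of $\partial X-\partial E$ containing it. Since $L$ fixes $\partial F$ pointwise, it preserves $W$. Choose $a_i\in L$ converging to $\xi$. For each $z\in\Omega$, Lemma~\ref{lem:Attract} gives $a_iz\in W$ for large $i$, and hence $z\in W$. Thus $W$ contains the nonempty set $\Omega$, and in particular $W$ does not depend on $\xi$. So $W=\partial X-\partial E$, contradicting Lemma~\ref{lem:Separate}.
\end{proof}

\section{Completing the proof}
\label{sec:Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:Count}]
Proposition~\ref{prop:NonLC} gives (a)$\Rightarrow$(b), and Proposition~\ref{prop:Split} gives (b)$\Rightarrow$(c). Propositions \ref{prop:RankOne} and~\ref{prop:Flat} together give (c)$\Rightarrow$(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
If $G$ is virtually abelian, then $\partial G$ is a sphere and is locally connected. So assume that it is not.

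Every virtually abelian subgroup of $G$ lies in a maximal one \cite[Thm.~II.7.5]{BH99}. If $B<A$ satisfy (1)--(3), then $A$ lies in some $P\in\PP$ by Theorem~\ref{thm:HK}, and $B$ has infinite index in $P$ because its rank is smaller. Conversely, if $G$ splits over an infinite index subgroup $B$ of some $P\in\PP$, then $B$ and $A=P$ satisfy (1)--(3). Such a pair therefore exists exactly when (b) fails, and by Theorem~\ref{thm:Count} this happens exactly when $\partial G$ is not locally connected.
\end{proof}

\end{document}
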